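# The Typical Number of Metastable States of the Random Orthogonal Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average number of metastable states of the Random Orthogonal Model (ROM) grows exponentially with the size $N$ in every magnetic field $h$. We prove that the typical number does too. With probability exponentially close to one there are exponentially many states which are stable against the reversal of any small fraction of the spins and are separated by barriers of order $N$. We also show that in a strong field the quenched complexity is $\exp[-h^2+O(\log^6h)]$, so that it has the same decay exponent as the annealed one. The proofs apply to all orthogonally invariant couplings with bounded, non-degenerate spectrum.

## 1. Introduction: the model, earlier work and outlook

How many local minima does a single sample of a spin glass have in a magnetic field? Let $\Sigma_N=\{\pm1\}^N$ and $h\ge0$, and for a symmetric matrix $J$ set

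$$H_J(\sigma)=-\frac12\sum_{i,j}J_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i .$$

A configuration is *metastable* if no single spin flip lowers its energy. We denote the number of metastable configurations by $\mathcal N(h)$, and averages by $\langle\cdot\rangle$.

**Definition.** An *orthogonally invariant model* has couplings $J=ODO^{-1}$, where $O$ is Haar distributed on the orthogonal group and $D=D_N$ is a real diagonal matrix with

$$\|D\|\le K,\qquad \operatorname{tr}D=0,\qquad N^{-1}\operatorname{tr}D^2\to1 .$$

The trace condition costs nothing, since a multiple of the identity only adds a constant to $H_J$. The ROM of Marinari, Parisi and Ritort [1] has eigenvalues $\pm1$ with equal weights. After conditioning on the eigenvalues it belongs to this class, and so does the Sherrington–Kirkpatrick (SK) model.

Most of what is known concerns the *annealed* complexity $A(h)=\lim N^{-1}\log\langle\mathcal N(h)\rangle$. For the ROM in zero field it goes back to Parisi and Potters [2], and other spectra were treated in [3]. Degli Esposti, Giardinà and Graffi [4] included the field. From a numerical solution of saddle-point equations they found $A(h)>0$ for all $h$ and $A(h)\sim e^{-h^2}/\pi$, as in the SK model [5]. For Gaussian couplings the annealed computation is rigorous [6], and McKenna and Wu [7] recently proved its positivity in every field.

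An average can be dominated by rare samples. As noted in [4], the relevant quantity is the *quenched* complexity $N^{-1}\langle\log\mathcal N(h)\rangle$, and the field correlates the metastable states strongly. For the SK model there are replica calculations of this quantity [8, 9]. For independent couplings in zero field, second moment arguments with a numerical step yield states whose local fields stay away from zero [10, 11], and Sellke [12] deduced exponentially slow mixing from them. Rigorous work on orthogonally invariant couplings has dealt with the free energy and the dynamics [13, 14, 15]. To our knowledge, no exponential lower bound on the typical value of $\mathcal N(h)$ has been proved for the ROM, even at $h=0$.

**Theorem.** *There is a constant $C$, depending only on $K$, with the following property. Let $h\ge0$ and*

$$A_0(h)=\exp\big[-h^2-C\log^6(2+h)\big].$$

*Then there is $\kappa>0$ such that for large $N$, with probability at least $1-e^{-\kappa N}$, there exists a family of at least $e^{A_0(h)N}$ configurations satisfying:*

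*(a) the energy of a member cannot be lowered by reversing $\kappa N$ or fewer spins;*

*(b) every path of single spin flips from a member $\sigma$ to another member reaches an energy of at least $H_J(\sigma)+\kappa N$.*

*Moreover, almost surely,*

$$A_0(h)\le\liminf_{N\to\infty}\frac{\log\mathcal N(h)}N\le\limsup_{N\to\infty}\frac{\log\mathcal N(h)}N\le Ce^{-h^2}.$$

Since $0\le N^{-1}\log\mathcal N\le\log2$, the same bounds hold for the quenched complexity. The upper bound is a first moment estimate; the new content is the lower bound, with (a) and (b). We do not prove that the limit exists, and we do not determine the prefactor of $e^{-h^2}$.

The proof starts from the ground state. In Section 2 we show that it has few small local fields. A small rotation of the couplings would fill this pseudogap, so the ground state must change. In Section 3 we show that, at a suitable scale, the entropy of this change is much larger than the number of weakly stable spins. In Section 4 we spend part of that entropy to stabilize those spins, and we end with a comparison with the deterministic Sine model.

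## 2. Statistics of local fields

The *stability* of spin $i$ is $\lambda_i(\sigma,J)=\sigma_i\big((J\sigma)_i+h\big)$. Let $\sigma^F$ be $\sigma$ with the spins in $F$ reversed, and let $\sigma_F$ equal $\sigma$ on $F$ and zero elsewhere. Then

$$H_J(\sigma^F)-H_J(\sigma)=2\sum_{i\in F}\lambda_i-2\,\sigma_F\cdot J\sigma_F. \tag{1}$$

The ground state $\sigma^*(J)$ is the first minimizer of $H_J$ in a fixed ordering of $\Sigma_N$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_2$ for the Euclidean, operator and Frobenius norms, and $t^+=\max(t,0)$. The positive constants $c,C$ depend only on $K$ and may change from line to line. The size $N$ is taken large after all other parameters are fixed, and $O(\cdot)$, $o(\cdot)$ refer to this limit.

We use two standard facts. First, we may take $O\in SO(N)$, and every function $g(O)$ that is $1$-Lipschitz for $\|\cdot\|_2$ satisfies [16, Ch. 5]

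$$\mathbb P(|g-\langle g\rangle|>t)\le2e^{-cNt^2}. \tag{2}$$

The same bound holds for functions of independent Gaussian variables of variance $1/N$.

Second, let $z$ be uniform on the sphere of radius $R$ in $\mathbb R^d$, and let $\Pi$ be an orthogonal projection of rank $k\le d-2$. The density of $\Pi z$ is at most $(d/2\pi R^2)^{k/2}$, and a $k$-dimensional ball of radius $t$ has volume at most $(2\pi et^2/k)^{k/2}$. Hence

$$\mathbb P(\Pi z\text{ lies in a given ball of radius }t)\le\Big(\frac{e\,d\,t^2}{kR^2}\Big)^{k/2}. \tag{3}$$

### 2.1 Typical couplings

We call $J$ *typical* if it has the five properties in the next lemma.

**Lemma 1.** *With probability $1-O(N^{-2})$:*

*(i) $\max_{i,j}|J_{ij}|\le N^{-1/3}$;*

*(ii) the submatrices satisfy $\|J_{FG}\|\le C\sqrt{\varepsilon\log(e/\varepsilon)}$ whenever $|F|,|G|\le\varepsilon N$ and $\varepsilon\le1$;*

*(iii) $\sum_{i,j\in F}J_{ij}^2\ge|F|^2/(2N)$ whenever $|F|\ge N^{2/3}$;*

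*(iv) $\operatorname{dist}(J\xi,\mathbb R\xi)\ge c|\xi|$ for all $\xi\in\{0,\pm1\}^N$;*

*(v) for every $\sigma$ there is a vector $u$ with $\max_i|u_i|\le C$, $u\cdot\sigma=0$ and $u\cdot J\sigma=N$.*

*For a fixed $\varepsilon>0$, (ii) fails with exponentially small probability.*

*Proof.* Since $\langle J\rangle=0$, (2) gives $\mathbb P(|v\cdot Jv'|>t)\le2e^{-cNt^2}$ for unit vectors $v,v'$. This proves (i). For (ii) with $|F|=|G|=k$, take a union bound over the two sets and over $\frac14$-nets of their unit spheres. There are at most $(9eN/k)^{2k}$ terms.

By symmetry, $\langle J_{ij}^2\rangle=(1+o(1))/N$ for $i\ne j$. Applying (2) to $\|J_{FF}\|_2$, we see that (iii) fails for a given $F$ with probability at most $2e^{-c|F|^2}$. This can be summed over $F$.

For (iv), let $|a|\le K$. Since $N^{-1}\operatorname{tr}(D-a)^2\ge3/4$, at least $N/(8K^2)$ eigenvalues are at distance $\ge1/2$ from $a$. If $|(J-a)\xi|\le2\eta|\xi|$, the uniform unit vector $O^{-1}\xi/|\xi|$ has norm at most $4\eta$ on the corresponding coordinates. By (3) this has probability at most $4^{-N}$ for a small constant $\eta$. Now sum over $\xi$ and over an $\eta$-net of values of $a$.

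For (v), invariance under the rotations fixing $\sigma$ gives

$$J\sigma=a\sigma+rz, \tag{4}$$

where $z$ is uniform on the sphere of radius $\sqrt N$ in $\sigma^\perp$ and independent of $(a,r)$. By (iv), $r\ge c$. Suppose that $\sum_i|z_i-t\sigma_i|\le\eta N$ for some $t$. Then $|z_i-t\sigma_i|\le2\eta$ on a set of $\lfloor N/2\rfloor$ sites. The projection of $z$ onto the vectors supported on that set and orthogonal to $\sigma$ then has norm at most $2\eta\sqrt N$.

For small $\eta$, (3) excludes this for all sets and all $\sigma$, up to an exponentially small probability. So the $\ell^1$ distance from $J\sigma$ to $\mathbb R\sigma$ is at least $cN$, and (v) follows by duality. ∎

### 2.2 Distribution of stabilities in the ground state

Let $n(t)$ be the fraction of sites with $\lambda_i(\sigma^*(J),J)\le t$. The following is a form of the classical pseudogap argument [17, 18]. The choice of the trial set is in the spirit of one-sided discrepancy bounds for graphs [19].

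**Lemma 2.** *For typical $J$ and $N^{-1/10}\le t\le1$, we have $n(t)\le Ct^2\log^3(e/t)$.*

*Proof.* Write $\sigma=\sigma^*(J)$, $S=\{i:\lambda_i\le t\}$ and $\varepsilon=|S|/N$. We may assume $\varepsilon\ge t^2$. Let $\Gamma$ be the matrix $(\sigma_iJ_{ij}\sigma_j)_{i,j\in S}$ with its diagonal removed. By Lemma 1,

$$\|\Gamma\|\le b:=C\sqrt{\varepsilon\log(e/\varepsilon)},\qquad\|\Gamma\|_2^2\ge\varepsilon|S|/3,$$

where we take $C\ge1$. Given $y\in[0,1]^S$, reverse each spin $i\in S$ independently with probability $y_i$. The energy cannot decrease, so (1) gives

$$y\cdot\Gamma y\le2t\sum_iy_i. \tag{5}$$

Let $\eta$ have independent Bernoulli entries of mean $p$, where $\sqrt p=\varepsilon/(96b^2)$. Put

$$z=\Gamma(\eta-p\mathbf 1),\qquad \eta'_i=p\,1_{\{z_i>0\}},\qquad y=(\eta+\eta')/2 .$$

Then $\langle\sum_iy_i\rangle\le p|S|$. Moreover,

$$4\langle y\cdot\Gamma y\rangle=p^2\,\mathbf 1\cdot\Gamma\mathbf 1+\big\langle\eta'\cdot\Gamma\eta'+2p\,\eta'\cdot\Gamma\mathbf 1+2\eta'\cdot z\big\rangle\ge p\sum_i\langle|z_i|\rangle-4p^2b|S| .$$

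The variances $v_i=\langle z_i^2\rangle$ are at most $pb^2$, and their average over $S$ is at least $p\varepsilon/6$. Since $\max\Gamma_{ij}^2\le N^{-2/3}\le pb^2$, we have $\langle z_i^4\rangle\le4pb^2v_i$. Hölder's inequality then gives $\langle|z_i|\rangle\ge v_i/(2b\sqrt p)$. Inserting this in (5),

$$8t\ge\frac{\varepsilon\sqrt p}{12b}-4pb=\frac{\varepsilon\sqrt p}{24b}\ge\frac{c\sqrt\varepsilon}{\log^{3/2}(e/\varepsilon)} .$$

Finally, $\log(e/\varepsilon)\le2\log(e/t)$. ∎

### 2.3 Small rotations of the couplings

Let $X$ be antisymmetric, with independent centered Gaussian entries of variance $1/N$ above the diagonal. Recall that $\langle\|X\|^2\rangle\le C$ and $\mathbb P(\|X\|\le3)\to1$. For small $\delta>0$ put

$$J_X=e^{\delta X}Je^{-\delta X}.$$

The exponentials are orthogonal matrices, so Duhamel's formula gives, for antisymmetric $Z$,

$$\|J_{X+Z}-J_X\|_2\le C\delta\|Z\|_2,\qquad\big\|J_{X+Z}-J_X-\delta[Z,J]\big\|_2\le C\delta^2(\|X\|+\|Z\|)\|Z\|_2. \tag{6}$$

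**Lemma 3.** *There is $\theta\in[1-C\delta^2,1]$, depending only on $N$ and $\delta$, such that for every fixed typical $J$ and every matrix $Y$,*

$$\mathbb P\big(|\operatorname{tr}Y(J_X-\theta J)|>t\big)\le2\exp\Big(-\frac{cNt^2}{\delta^2\|Y\|_2^2}\Big). \tag{7}$$

*Moreover, for every $\sigma$ and $i$,*

$$\lambda_i(\sigma,J_X)=\theta\lambda_i(\sigma,J)+(1-\theta)h\sigma_i+\zeta_i, \tag{8}$$

*where $\langle\zeta_i\rangle=0$, $\langle\zeta_i^2\rangle\ge c\delta^2$ and $\mathbb P(|\zeta_i|>t)\le2e^{-ct^2/\delta^2}$.*

*Proof.* The linear map $J\mapsto\langle J_X\rangle$ is a self-adjoint contraction, and it commutes with orthogonal conjugations. These act irreducibly on traceless symmetric matrices, so on them the map is a scalar $\theta\le1$. A second order expansion gives $1-\theta\le C\delta^2$. Now (7) follows from (2) and (6). It includes the tail bound for $\zeta_i=\sigma_i((J_X-\theta J)\sigma)_i$.

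For the variance, take $u$ from Lemma 1(v) and $Z=e_iu^T-ue_i^T$, where $e_i$ is the coordinate vector. Then $\|Z\|_2\le C\sqrt N$ and $([Z,J]\sigma)_i=N+O(\sqrt N)$. So the linear form $X\mapsto([X,J]\sigma)_i$ has norm at least $c\sqrt N$, and therefore variance at least $c$. By (6) and the Gaussian Poincaré inequality, $(J_X\sigma-\delta[X,J]\sigma)_i$ has variance at most $C\delta^4$. ∎

## 3. Ground states of nearby couplings

Let $B=C_1(1+h)$, where the constant $C_1$ will be fixed in Lemma 4. With $\lambda_i$ the stabilities of the ground state, define

$$\Lambda_J(x)=\frac1N\sum_i\frac{e^{-B\lambda_i^+}}{(\lambda_i^++x)^2}.$$

The lower bound in the Theorem will follow from the next statement, which is proved in Sections 3.1–4.2.

**Proposition.** *Let $\ell$ exceed a constant depending on $K$, and let $h\le\sqrt\ell$ and $e^{-\ell}\le x_0\le e^{-\ell/3}$. Suppose that $\mathbb P(\Lambda_J(x_0)\ge1/\ell)\ge1/2$ for all large $N$. Then for some $\kappa>0$ and all large $N$, with probability at least $1-e^{-\kappa N}$, there is a family of at least $\exp(x_0^2e^{-C\log^6\ell}N)$ configurations satisfying (a) and (b).*

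### 3.1 Choice of the scales

Put $M=\log\ell$ and $Q=e^{M^3}$. The symbol $\omega$ stands for a number $e^{-cM^2}$, where $c$ may decrease from one occurrence to the next. It thus absorbs any fixed power of $\ell$.

Summing Lemma 2 over dyadic scales gives, for typical $J$,

$$\sum_i(\lambda_i^++t)^{-2}\le C\ell^4N\qquad(t\ge e^{-2\ell}). \tag{9}$$

Suppose also that $\Lambda_J(x_0)\ge1/\ell$. Let $k=\lceil M^5\rceil$ and $x_j=4^{-kj}x_0$ for $0\le j\le9M+1$. The numbers $\Lambda_J(x_j)$ increase with $j$ and lie in $[1/\ell,C\ell^4]$. Hence $\Lambda_J(x_{j+1})\le2\Lambda_J(x_j)$ for some $j$, and we put $x=x_j$.

Among the $k$ scales $t=2^ix_{j+1}$, $0\le i<k$, one satisfies $\Lambda_J(t)-\Lambda_J(2t)\le\Lambda_J(x)/k$. The left side is at least $c\,n(t)/t^2$. Put $\delta=t/(2M)$, and round $\Lambda_J(x)$ down to an integer power of two, $\Lambda$.

The number of possible triples $(x,\delta,\Lambda)$ does not depend on $N$. For each $N$ we can therefore fix a deterministic triple with

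$$x_0e^{-CM^6}\le\delta\le x/Q^4,\qquad x\le x_0,\qquad\frac1{2\ell}\le\Lambda\le C\ell^4,$$

such that the event

$$\mathcal E=\big\{J\text{ typical},\ \ \Lambda\le\Lambda_J(x)\le2\Lambda,\ \ n(2M\delta)\le C\delta^2\Lambda/M^3\big\}$$

has probability at least $p_0>0$, with $p_0$ independent of $N$. Note that $\delta\ge e^{-2\ell}$ and $Bx\le1$.

### 3.2 Entropy of the ground state

Let $J'$ be a sample of the couplings, let $X$ be independent of it, and realize $J$ as $J'_X$. By invariance, $J$ has the correct law and is *also* independent of $X$, with $J'=J_{-X}$. We can thus use Lemma 3 in both directions.

Let $f(t)=e^{-Bt}/(t+x)$ for $t\ge-x/2$, and extend $f$ continuously by a constant to the left. It is positive and non-increasing, with $f\le C/x$ and $|f'(t)|\le C(t^++x)^{-2}$. For any $\sigma$, write $\lambda'_i=\lambda_i(\sigma,J')$ and define

$$S(\sigma)=\{i:|\lambda'_i|\le M\delta\},\qquad v(\sigma)_i=\sigma_if(\lambda'_i),\qquad T(\sigma)=v(\sigma)\cdot(J-\theta J')\sigma .$$

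We call $S(\sigma)$ the *soft set*. We call $\sigma$ *admissible* if

$$|v(\sigma)|^2\le C\Lambda N,\qquad\sum_i\big((\lambda'_i)^++\delta\big)^{-2}\le\ell^5N, \tag{10}$$

$$|S(\sigma)|\le n_0:=\lceil C\delta^2\Lambda N/M^3\rceil,\qquad\sum_{i:\,\lambda'_i<-M\delta}(\lambda'_i)^2\le\omega\delta^4N. \tag{11}$$

Admissibility depends only on $J'$. For fixed $\sigma$ and $J'$, the variable $T(\sigma)$ has mean zero. At the ground state it is extensive.

**Lemma 4.** *Conditionally on any $J\in\mathcal E$, with probability at least $1/2$ the state $\sigma^*(J)$ is admissible and $T(\sigma^*(J))\ge c_1\delta^2\Lambda N$.*

*Proof.* Fix $J$ and $\sigma=\sigma^*(J)$, and average over $X$. By (1), $\lambda_i\ge-N^{-1/3}$. By (8), $\lambda'_i=m_i+\zeta_i$ with

$$0.9\lambda_i^+-\delta\le m_i\le\lambda_i^++\delta .$$

On $[m_i-x/4,m_i+x/4]$, both $f$ and $f'$ vary by bounded factors. The event $|\zeta_i|>x/4$ has probability at most $2e^{-cQ^8}$. Hence

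$$\langle f(\lambda'_i)^k\rangle\le Cf(m_i)^k+\delta\qquad(k=1,2),$$

and in particular $\langle|v|^2\rangle\le C\Lambda N$. The Gaussian tail of $\zeta_i$ also gives

$$\big\langle((\lambda'_i)^++\delta)^{-2}\big\rangle\le\frac C{(\lambda_i^++\delta)^2},\qquad\big\langle(\lambda'_i)^2\,1_{\{\lambda'_i<-M\delta\}}\big\rangle\le\frac{\omega\delta^4}{(\lambda_i^++\delta)^2},$$

and $\mathbb P(i\in S(\sigma))\le\omega\delta^2/(\lambda_i+\delta)^2$ when $\lambda_i>2M\delta$. By (9), the definition of $\mathcal E$ and Markov's inequality, (10) and (11) hold with probability at least $3/4$ for suitable constants.

Next put $y_i=\sigma_i(J\sigma)_i$, so that $y_i\ge-1-h$ and

$$T=\sum_if(m_i+\zeta_i)\big[(1-\theta^2)y_i-\theta\zeta_i\big].$$

Since $f$ is non-increasing, $\zeta_i[f(m_i)-f(m_i+\zeta_i)]\ge0$. Restricting its average to $|\zeta_i|\le x/4$ yields

$$-\langle\zeta_if(m_i+\zeta_i)\rangle\ge c\delta^2|f'(m_i)|=c\delta^2f(m_i)\Big(B+\frac1{m_i+x}\Big).$$

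Therefore

$$\langle T\rangle\ge\delta^2\sum_if(m_i)\Big(cB-C(1+h)+\frac c{m_i+x}\Big)-C(1+h)\delta^3N .$$

Because $Bx\le1$, these constants do not depend on $C_1$. We fix $C_1$ so that $cB\ge C(1+h)$, and obtain $\langle T\rangle\ge2c_1\delta^2\Lambda N$ for a constant $c_1>0$.

Finally, $|y|,|\zeta|\le2K\sqrt N$, so $T$ is an $O(\sqrt N)$-Lipschitz function of $\zeta$. By (6) and the Poincaré inequality its variance is $O(N)$. Chebyshev's inequality completes the proof. ∎

Given $J'$, let $\mu$ be the conditional law of $\sigma^*(J)$. Let $\mu_*\le\mu$ be the part of it coming from Lemma 4:

$$\mu_*(\sigma)=1_{\{\sigma\text{ admissible}\}}\ \mathbb P\big(\sigma^*(J)=\sigma,\ T(\sigma)\ge c_1\delta^2\Lambda N\ \big|\ J'\big).$$

The total mass of $\mu_*$ has mean at least $p_0/2$. It is therefore at least $p_0/4$ with probability at least $p_0/4$. Put $\rho=Q\delta$.

**Lemma 5.** *For typical $J'$, every subset of $\Sigma_N$ of Euclidean diameter at most $\rho\sqrt N$ has $\mu_*$-mass at most $e^{-sN}$, where $s=c\delta^2\Lambda$.*

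*Proof.* We may assume that all members of the set are admissible. It suffices to bound the probability that $T\ge c_1\delta^2\Lambda N$ somewhere on the set. Fix a member $\tau$. By (7) and (10),

$$\mathbb P\big(T(\tau)\ge c_1\delta^2\Lambda N/2\big)\le2e^{-c\delta^2\Lambda N}.$$

Let $\sigma$ be another member, differing from $\tau$ on $F$, so that $|F|\le\rho^2N/4$. For $t\ge x$, let $G_t$ be the set of sites where $\sigma$ or $\tau$ has $\lambda'_i\le t$. By (10), $|G_t|\le8\ell^5t^2N$. Hence $\|J'_{G_tF}\|^2\le C\ell^6t^2$, by Lemma 1(ii), or by $\|J'\|\le K$ when $8\ell^5t^2>1$. Using the bound on $f$ inside $F$ and the bound on $f'$ outside,

$$|v(\sigma)-v(\tau)|^2\le\frac{C|F|}{x^2}+C\sum_{t=x,2x,4x,\dots}t^{-4}\|J'_{G_tF}\|^2\rho^2N\le\frac{C\ell^6\rho^2N}{x^2}.$$

Since $\rho/x\le Q^{-3}$, we get $\|v(\sigma)\sigma^T-v(\tau)\tau^T\|_2^2\le C\ell^6Q^{-6}N^2$. By (7),

$$\mathbb P\big(T(\sigma)-T(\tau)\ge c_1\delta^2\Lambda N/2\big)\le2e^{-Q^5\delta^2N}.$$

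There are at most $e^{C\ell Q^2\delta^2N}$ choices of $\sigma$, so a union bound finishes the proof. ∎

The entropy $sN$ exceeds the size $n_0$ of the soft sets by a factor of order $M^3$. This was the purpose of Section 3.1.

### 3.3 Overlap of the soft sets

We also need to know that different ground states have essentially different soft sets.

**Lemma 6.** *With probability tending to one over $J'$, every set $G$ of sites with $n_0/\sqrt Q\le|G|\le n_0$ satisfies*

$$\mu_*\big(G\subset S(\sigma)\big)\le(CM/Q)^{|G|}+O(e^{-sN}).$$

*Proof.* Fix an integer $L$, independent of $N$, with $Ln_0/\sqrt Q\ge2N$. Let $\rho'=c_2\rho$, with $c_2$ a small constant. Call $(\sigma^1,\dots,\sigma^L)$ *free* if, for every $a\le L$,

$$\operatorname{dist}\big(J'\sigma^a,\ \operatorname{span}(\sigma^1,\dots,\sigma^a,J'\sigma^1,\dots,J'\sigma^{a-1})\big)\ge\rho'\sqrt N .$$

Let $\pi(G)$ be the $\mu^{\otimes L}$-probability that the sequence is free and that $G\subset S(\sigma^a)$ for all $a$. We bound $\pi(G)$ from both sides.

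*Lower bound.* Let $J'$ be typical, and let $V$ be a subspace of dimension at most $2L$. Suppose that $J'\sigma$ is within $\rho'\sqrt N$ of $V+\mathbb R\sigma$. Then $|(\alpha J'+\beta)\sigma-q|\le\rho'\sqrt N$ for some $|\alpha|+|\beta|=1$ and some $q\in V$ with $|q|\le C\sqrt N$.

Round $(\alpha,\beta)$ and $q/\sqrt N$ to $\rho'$-nets, which have $O(1)$ elements. Two configurations with the same rounded data satisfy $|(\alpha J'+\beta)(\sigma-\tau)|\le C\rho'\sqrt N$. By Lemma 1(iv) the left side is at least

$$\max(c|\alpha|,\ |\beta|-K|\alpha|)\,|\sigma-\tau|\ge c'|\sigma-\tau| .$$

For small $c_2$, the configurations in question thus form $O(1)$ sets of diameter at most $\rho\sqrt N$. By Lemma 5 their $\mu_*$-mass is $O(e^{-sN})$. Choosing the $\sigma^a$ one after another gives

$$\pi(G)^{1/L}\ge\mu_*\big(G\subset S(\sigma)\big)-O(e^{-sN}). \tag{12}$$

*Upper bound.* Let $|G|=j$. Given a free sequence, let $q_i\in\mathbb R^{2L}$ list the $i$-th coordinates of the vectors $\sigma^a$ and $J'\sigma^a$. Consider the polytope of all $p\in[0,1]^N$ with

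$$\sum_ip_i=j,\qquad\sum_ip_iq_iq_i^T=\frac jN\sum_iq_iq_i^T .$$

It is non-empty. A vertex has at most $4L^2+1$ fractional coordinates, so its support has at most $2j$ sites. Choose a set $U$ of size $3j$ containing this support and $G$. When all vectors are restricted to $U$, the distances in the definition of freeness are still at least $\rho'\sqrt j$.

We take a union bound over $G$, $U$ and the restrictions $\xi^a\in\{\pm1\}^U$ of the $\sigma^a$. There are at most $3^N2^{3jL}$ choices; fix one. Let $J^a=J'_{X^a}$, with independent $X^a$. Let $\tau^a$ be the first minimizer of $H_{J^a}$ among the configurations equal to $\xi^a$ on $U$. If $\sigma^*(J^a)$ equals $\xi^a$ on $U$, it coincides with $\tau^a$.

Let $z^a$ be the restriction of $J'\tau^a$ to $U$, and let $V_a=\operatorname{span}(\xi^1,\dots,\xi^a,z^1,\dots,z^{a-1})$. We must bound the probability that, for every $a$,

$$|z^a_i+h|\le M\delta\quad(i\in G),\qquad\operatorname{dist}(z^a,V_a)\ge\rho'\sqrt j. \tag{13}$$

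Conjugate $J',J^1,\dots,J^a$ by an orthogonal map of $\mathbb R^U$ that fixes $\xi^1,\dots,\xi^a$. This preserves their joint law. It does not change the energies which define $\tau^1,\dots,\tau^a$, and it rotates $z^1,\dots,z^a$.

Now condition on $z^1,\dots,z^{a-1}$, on the projection of $z^a$ onto $V_a$, and on $\operatorname{dist}(z^a,V_a)$. By this invariance, the remaining component of $z^a$ is uniform on a sphere in $V_a^\perp$. Apply (3) to a subspace of $\mathbb R^G\cap V_a^\perp$ of dimension $j-2L$, with $t=M\delta\sqrt j$. The conditional probability of (13) is at most $(3M\delta/\rho')^{j-2L}$. Consequently

$$\Big\langle\sum_{|G|=j}\pi(G)\Big\rangle\le3^N2^{3jL}(3M\delta/\rho')^{(j-2L)L}.$$

Since $4^N\le2^{jL}$, Markov's inequality shows that $\pi(G)\le(CM/Q)^{jL}$ for all $j$ and $G$ in the stated range, with probability tending to one. Combine this with (12). ∎

## 4. Zero temperature metastable states

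### 4.1 Opening a gap

We measure the failure of a configuration to have all stabilities above $\delta$ by

$$\Phi(\sigma,J)=\sum_i\big[(\delta-\lambda_i(\sigma,J))^+\big]^2 .$$

Note that $\sqrt\Phi$ is $\sqrt N$-Lipschitz in $J$. We now find many configurations with small $\Phi$. The argument adapts the planting proof of the spread lemma in [20], and it is completed by concentration as in [21].

Fix a typical $J'$ for which Lemma 6 holds and $\mu_*$ has mass at least $p_0/4$. These conditions have probability at least $p_0/5$. Let $\nu$ be $\mu_*$ normalized to mass one. For admissible $\sigma$, take $u$ from Lemma 1(v) applied to $J'$, and put

$$w=3M\sigma_{S(\sigma)},\qquad Z_\sigma=(wu^T-uw^T)/N .$$

*The shift $X\to X+Z_\sigma$ stabilizes the soft spins.* We have $\|Z_\sigma\|_2\le\ell^3\delta$ and

$$[Z_\sigma,J']\sigma=w-\frac{w\cdot J'\sigma}N\,u+\frac{w\cdot\sigma}N\,J'u .$$

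Since $|(J'\sigma)_i|\le1+h$ on $S(\sigma)$, the last two terms have norm at most $\ell^5\delta^2\sqrt N$. By (6) and (8), when $\|X\|\le3$,

$$\lambda_i(\sigma,J'_{X+Z_\sigma})=m'_i+\zeta_i+r_i,\qquad m'_i=\theta\lambda'_i+(1-\theta)h\sigma_i+3M\delta\,1_{\{i\in S(\sigma)\}},$$

with $|r|\le C\ell^5\delta^3\sqrt N$.

If $\lambda'_i\ge-M\delta$, then $m'_i-\delta\ge((\lambda'_i)^++M\delta)/4$. In that case the mean square of $(\delta-m'_i-\zeta_i)^+$ is at most $\omega\delta^4/((\lambda'_i)^++\delta)^2$. If $\lambda'_i<-M\delta$, it is at most $C(\lambda'_i)^2$. By (10), (11) and Markov's inequality,

$$\mathbb P\big(\Phi(\sigma,J'_{X+Z_\sigma})\le\omega\delta^4N\big)\ge0.9. \tag{14}$$

*A random shift changes the law of $X$ little.* Let $R_\sigma$ be the density of the law of $X+Z_\sigma$ with respect to that of $X$, and let $R=\sum_\sigma\nu(\sigma)R_\sigma$. With $\tilde u,\tilde w$ the vectors belonging to $\tau$,

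$$\log\langle R_\sigma R_\tau\rangle=\frac{(w\cdot\tilde w)(u\cdot\tilde u)-(w\cdot\tilde u)(u\cdot\tilde w)}N\le CM^2\Big(|S(\sigma)\cap S(\tau)|+\frac{n_0^2}N\Big). \tag{15}$$

Lemma 6 then gives

$$\langle R^2\rangle\le e^{CM^2n_0^2/N}\Big[e^{CM^2n_0/\sqrt Q}+O(1)\sum_{j\ge n_0/\sqrt Q}\binom{n_0}je^{CM^2j}\Big((CM/Q)^j+e^{-sN}\Big)\Big].$$

Each term of the sum is at most $2$. For its first part use $\binom{n_0}j\le(e\sqrt Q)^j$ and $Q=e^{M^3}$. For its second part use $\binom{n_0}j\le2^{n_0}$ and $sN\ge cM^3n_0$. Hence

$$\langle R^2\rangle\le e^{\omega\delta^2N}. \tag{16}$$

*Many configurations are stabilized at once.* Let $\mathcal W(X)$ be the set of $\sigma$ with $\Phi(\sigma,J'_X)\le\omega\delta^4N$, for the $\omega$ of (14). Let $\mathcal G$ be the event that $\mathcal W(X)$ contains at least $e^{sN/2}$ points at mutual distances greater than $\rho\sqrt N/2$.

Consider the planted law, under which $\sigma\sim\nu$ and $X$ then has density $R_\sigma$. By Lemma 5 and (15), the variable

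$$Y_\sigma=\sum_{\tau:\,|\tau-\sigma|\le\rho\sqrt N/2}\nu(\tau)R_\tau$$

has planted mean at most $O(1)\,e^{-sN+CM^2n_0}\le e^{-2sN/3}$. Together with (14), this shows that with planted probability at least $0.8$ the state $\sigma$ belongs to

$$\mathcal W'(X)=\{\sigma\in\mathcal W(X):Y_\sigma\le10e^{-2sN/3}\}.$$

If $X\notin\mathcal G$, then $\mathcal W'(X)$ is covered by fewer than $e^{sN/2}$ balls of radius $\rho\sqrt N/2$ centered in it. This implies $\sum_{\tau\in\mathcal W'(X)}\nu(\tau)R_\tau\le10e^{-sN/6}$. So the planted probability that $\sigma\in\mathcal W'(X)$ and $X\notin\mathcal G$ tends to zero, and $\langle R\,1_{\mathcal G}\rangle\ge3/4$. By Cauchy–Schwarz and (16),

$$\mathbb P(X\in\mathcal G)\ge\tfrac12e^{-\omega\delta^2N}.$$

*From small probability to large.* Apply (2) to the distance from $X$ to $\mathcal G$. With probability at least $1/2$ it is at most $C\delta\sqrt\omega$. By (6), such a displacement changes every $\sqrt{\Phi(\sigma,J'_X)}$ by at most $C\delta^2\sqrt{\omega N}$. Averaging over $J'$, we find that $J$ has the following property with probability at least $p_0/10$:

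> $(\ast)$ There are at least $e^{sN/2}$ configurations, at mutual distances greater than $\rho\sqrt N/2$, with $\Phi(\sigma,J)\le\omega\delta^4N$.

Now apply (2) on $SO(N)$. Except with exponentially small probability, $O$ is within $\delta^2\sqrt\omega$ of a matrix for which $(\ast)$ holds. With a larger $\omega$, property $(\ast)$ therefore holds with probability exponentially close to one.

### 4.2 Barriers

The passage from a gap to a barrier, through the norms of small submatrices, follows [12]. Let $k=\lceil\delta^2N/\ell^2\rceil$, let $\sigma$ be one of the configurations in $(\ast)$, and let $k\le|F|\le2k$. By Cauchy–Schwarz and Lemma 1(ii),

$$\sum_{i\in F}\lambda_i\ge\delta|F|-\sqrt{|F|\,\Phi}\ge(1-\ell\sqrt\omega)\,\delta|F|,\qquad\sigma_F\cdot J\sigma_F\le\frac{C\delta|F|}{\sqrt\ell}.$$

The second bound fails only with exponentially small probability. Equation (1) now gives

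$$H_J(\sigma^F)\ge H_J(\sigma)+\delta k\qquad(k\le|F|\le2k). \tag{17}$$

Let $\hat\sigma$ minimize $H_J$ over the Hamming ball of radius $2k$ around $\sigma$. By (17) it differs from $\sigma$ in fewer than $k$ spins. So no reversal of $k$ or fewer spins lowers its energy, which is (a).

Two configurations in $(\ast)$ differ in more than $\rho^2N/16>4k$ spins, so their balls are disjoint. A path from $\hat\sigma$ to another such minimizer must therefore cross the shell in (17). There its energy is at least $H_J(\hat\sigma)+\delta k$, which is (b).

Finally, $s/2\ge x_0^2e^{-CM^6}$. This proves the Proposition. ∎

### 4.3 Total number of metastable states

We first treat strong fields. Let $h\ge h_0$, with $h_0$ a large constant, and put $\varphi=e^{-h^2/2}$. For $\beta\in\{0,\frac12\}$ and $0<x\le1/h$ define

$$W=1_{\{J\text{ typical}\}}\sum_{\sigma\text{ metastable}}(1-\beta)^{\#\{i:\ \lambda_i\le x\}} .$$

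Each term is at most $\prod_i\psi(\lambda_i)$. Here $\psi$ is the non-decreasing function equal to $0$ below $-N^{-1/3}$, to $1-\beta$ on $[-N^{-1/3},x]$, and to $1$ above $x$.

By (4), $\lambda_i=a+r\sigma_iz_i+h\sigma_i$. The law of $(a,r)$ does not depend on $\sigma$. For typical $J$ we have $|a|\le K$ and $c\le r\le K$. Since $\langle a\rangle=0$ and $\langle r\rangle\to1$, (2) shows that $\Delta=|a|+|r-1|$ exceeds a fixed $t$ with probability $O(e^{-cNt^2})$.

We can obtain $(\sigma_iz_i)$ by centering and normalizing a standard Gaussian vector $(g_i)$. The empirical mean and variance of that vector are independent of $z$. With probability at least $1/2$ they are within $N^{-1/3}$ of $0$ and $1$. Since $\psi$ is monotone,

$$\Big\langle\prod_i\psi(\lambda_i)\ \Big|\ a,r\Big\rangle\le2\prod_i\big\langle\psi(a+rg_i+h\sigma_i+o(1))\big\rangle,$$

uniformly in the above range of $(a,r)$. The sum over $\sigma$ is at most $2(q+o(1))^N$, where, for a standard Gaussian $g$,

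$$q=1+\mathbb P(|rg-h|\le|a|)-\beta\,\mathbb P(0\le a+rg+h\le x).$$

If $\Delta\le h^{-2}$, the density of $rg$ is comparable to $\varphi$ within distance $2/h$ of $\pm h$. Then $q\le1+C\Delta\varphi-c\beta x\varphi$. For all other values of $\Delta$ we have $q\le1+e^{-ch^2}$. Combining these bounds with the cost $c\Delta^2$ and maximizing over $\Delta$,

$$\limsup_{N\to\infty}\frac1N\log\langle W\rangle\le\max\big\{C\varphi^2-c\beta x\varphi,\ -ch^{-4}\big\}. \tag{18}$$

Take $\beta=0$. Then (18), Markov's inequality and Borel–Cantelli give the upper bound $Ce^{-h^2}$ in the Theorem.

Take instead $\beta=\frac12$ and $x=x_0:=C_2\varphi$, with $C_2$ a large constant. The right side of (18) is then at most $-\varphi^2$. The ground state is metastable, so $2^{-Nn(x_0)}\le W$ for typical $J$. Hence $n(x_0)\ge\varphi^2/2$ with probability tending to one, and

$$\Lambda_J(x_0)\ge c\,n(x_0)/x_0^2\ge c' .$$

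The Proposition applies with $\ell=h^2$. It gives the rate $\exp[-h^2-C\log^6h]$.

It remains to treat $h\le h_0$, where the upper bound is trivial. Since $\sum_i\lambda_i^2\le(K+h_0)^2N$, at least half of the stabilities are below $2(K+h_0)$. So $\Lambda_J(x_0)\ge c$ for every $x_0\le1$. The Proposition applies with a large constant $\ell$ and $x_0=e^{-\ell}$, and gives a positive rate uniformly in $h\le h_0$. After enlarging $C$, Borel–Cantelli completes the proof of the Theorem. ∎

### 4.4 Comparison with the Sine model

The ROM was introduced as a random counterpart of the Sine model, whose couplings form the orthogonal matrix

$$J_{ij}=\frac2{\sqrt{2N+1}}\sin\frac{2\pi ij}{2N+1}.$$

In a strong field the two landscapes are very different. Summing a row gives

$$\sqrt{2N+1}\,(J\mathbf 1)_i=\begin{cases}\cot\frac{\pi i}{4N+2},&i\text{ odd},\\[2pt]-\tan\frac{\pi i}{4N+2},&i\text{ even},\end{cases}$$

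which is always at least $-1$. Let $F$ be the set of negative spins of a metastable state. Summing the conditions $\lambda_i\ge J_{ii}$ over $F$ gives

$$h|F|\le2\,\mathbf 1_F\cdot J\mathbf 1_F-\mathbf 1_F\cdot J\mathbf 1-\sum_{i\in F}J_{ii}\le\Big(2+\frac3{\sqrt{2N+1}}\Big)|F| .$$

For $h>2$ and large $N$, the set $F$ must be empty. The Sine model then has exactly one metastable state, whereas a typical ROM sample has exponentially many. Orthogonality and small entries alone therefore do not imply the Theorem.
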